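\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Dc}{\mathscr D}
\newcommand{\er}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\begin{document}
\title[Orthogonal projections and Lipschitz-free spaces]{Orthogonal projections and complementability of Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C\'uth, Kalenda and Kaplick\'y that the Lipschitz-free space over a $d$-dimensional normed space $E$ is complemented in its bidual by a projection of norm at most $d_{BM}(E,\ell^2_d)$. The projection is obtained from orthogonal projections in spaces of square integrable vector fields. Only textbook results are used.
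\end{abstract}

\maketitle

\section{Introduction}

To a pointed metric space $M$ one associates a Banach space $\F(M)$, the Lipschitz-free space over $M$, on which Lipschitz mappings become linear operators. Since the work of G.~Godefroy and N.~Kalton \cite{GK} these spaces have been a basic tool in the nonlinear geometry of Banach spaces. The question of when $\F(M)$ is complemented in its bidual arises in the Lipschitz classification of Banach spaces, see \cite[Problem 16]{GLZ}. For finite-dimensional normed spaces it was settled by M.~C\'uth, O.~Kalenda and P.~Kaplick\'y \cite[Theorem 1.1]{CKK19}. The purpose of this paper is to give a simple proof of their theorem.

\begin{thm}\label{T:main}
If $E$ is a normed space of finite dimension $d\ge2$, then $\F(E)$ is the range of a linear projection $Q$ on $\F(E)^{**}$ whose norm is at most the Banach--Mazur distance $d_{BM}(E,\ell^2_d)$.
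\end{thm}

In particular, $\norm{Q}=1$ if $E$ is Euclidean, and $\norm{Q}\le\sqrt d$ in general by John's theorem.

The proof in \cite{CKK19} starts from the description of $\F(E)$ as a quotient of $L^1(\er^d,E)$ given in \cite{CKK17}. It represents the bidual by finitely additive measures and passes to $\sigma$-additive ones. Then, using a theorem of Hiai and Umegaki \cite{HU} on measurable multifunctions, it attaches to every measure a field of tangent spaces. Finally, the pointwise projections onto these spaces are shown to be measurable and compatible with changes of the measure.

This scheme has recently been developed further. Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht \cite[Theorem 4.2]{BGLMPS} add a Borel selection of projections, which allows them to replace $d_{BM}(E,\ell^2_d)$ by any $C$ such that all subspaces of $E$ are $C$-complemented. C\'uth and Kalenda \cite{CK} prove that the free space over a nonempty open convex subset of a separable Hilbert space is $1$-complemented in its bidual. They use a modified and simplified form of the same scheme, together with a representation by Gaussian measures and a passage from bounded to unbounded sets. Fields of tangent spaces also underlie related results in optimal transport, going back to Bouchitt\'e, Champion and Jimenez \cite{BCJ}. With their help, Bouchitt\'e, Buttazzo and De Pascale \cite{BBD} split first order distributions on a compact convex set into tangential and normal parts, and Arroyo-Rabasa, Aussedat and Bouchitt\'e \cite[Section 3]{AAB} project vector measures on $\er^d$ onto flat chains of finite mass.

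Our proof needs no representation of $\F(E)$ or of its bidual, no finitely additive measures and no fields of subspaces. Its plan is the following. We may assume that $E$ is Euclidean. In Section~\ref{s:smooth} we restrict the elements of $\F(E)^{**}$ to a space $V$ of smooth functions. This maps $\F(E)$ isometrically onto a subspace $F$ of $V^*$, and every element of $V^*$ is given by a vector field in $L^2(\nu,\er^d)$ for some probability $\nu$. In Section~\ref{s:projection} we project this field orthogonally, in the Hilbert space $L^2(\nu,\er^d)$, onto the fields which give elements of $F$. The Leibniz rule shows that the resulting element of $F$ is independent of all choices, and the Cauchy--Schwarz inequality bounds its norm. Theorem~\ref{T:main} is deduced in Section~\ref{s:final}.

Two ingredients come from earlier work, and we include their short proofs. A norming space of smooth functions (Lemma~\ref{L:norming}) is used in \cite[Proposition 5.4(i)]{CKK19} and in \cite{CK}. Stability under multiplication (Lemma~\ref{L:leibniz}) is derived from the Leibniz rule in \cite[Proposition 6.6]{CKK19} and in \cite[Section 2]{AAB}. Those proofs rest on a sequential continuity criterion, which we avoid by means of the usual weighting operators (cf.\ \cite[Lemma 2.3]{APPP}). The decomposition in Proposition~\ref{P:projection} is a version of the one in \cite{BBD}. What we believe to be new is the way it is obtained: Lemma~\ref{L:monotone} and Proposition~\ref{P:projection} take the place of the whole of \cite[Section 7]{CKK19}.

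\section{Preliminaries}

In this section we fix notation and recall the standard facts that we need. All spaces are real.

Let $M$ be a metric space with a base point $0$. The space $\Lip_0(M)$ consists of the Lipschitz functions $f:M\to\er$ with $f(0)=0$ and is normed by the least Lipschitz constant $\norm{f}_{lip}$. The space $\F(M)$ is the closed linear span in $\Lip_0(M)^*$ of the evaluations $\delta(x)$, $x\in M$. The mapping $\delta$ is an isometry and $\F(M)^*=\Lip_0(M)$. Thus $\F(M)^{**}=\Lip_0(M)^*$, and the canonical embedding of $\F(M)$ into its bidual is the inclusion. A Lipschitz mapping $A:M\to M'$ preserving the base points induces a linear operator $\widehat A:\F(M)\to\F(M')$ with $\widehat A\delta(x)=\delta(Ax)$, whose norm is the Lipschitz constant of $A$. For these facts see \cite{GK}.

The space $\er^d$ always carries the Euclidean norm $\abs{x}$ and the inner product $x\cdot y$. By a \emph{measure} we mean a finite nonnegative $\sigma$-additive Borel measure on $\er^d$. The space $\Dc(\er^d)$ of compactly supported $\C^\infty$ functions is dense in $L^2(\nu)$ for every measure $\nu$. We write $H_\nu=L^2(\nu,\er^d)$ for the Hilbert space of Borel vector fields with the inner product $\int a\cdot b\di\nu$, and $\norm{\cdot}_\nu$ for its norm.

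We use the Riesz representation theorem in the following form, see \cite[Theorem 1.54 and Corollary 1.29]{AFP}. Every bounded linear functional $L$ on $\C_0(\er^d,\er^d)$, with the norm $\sup_x\abs{u(x)}$, can be written as $L(u)=\int u\cdot w\di\sigma$, where $\sigma$ is a measure of total mass $\norm{L}$ and $w$ is a Borel field of unit vectors.

\section{Functionals on smooth functions}\label{s:smooth}

In this section we replace $\F(\er^d)^{**}$ by the dual of the normed space
$$V=\{f\in\C^\infty(\er^d)\setsep f(0)=0\text{ and }\nabla f\text{ has compact support}\}\subset\Lip_0(\er^d).$$
Note that $\norm{f}_{lip}=\sup_x\abs{\nabla f(x)}$ for $f\in V$. Let $R:\Lip_0(\er^d)^*\to V^*$ be the restriction operator. Clearly $\norm{R}\le1$.

\begin{lemma}\label{L:norming}
The operator $R$ is isometric on $\F(\er^d)$.
\end{lemma}

\begin{proof}
Let $f\in\Lip_0(\er^d)$ with $\norm{f}_{lip}\le1$. Set
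$$t_n(x)=\max\{0,n-\abs{x}\},\qquad f_n=\max\{-t_n,\min\{f,t_n\}\}.$$
Then $f_n$ is $1$-Lipschitz, has compact support and agrees with $f$ for $\abs{x}\le n/2$. Convolving $f_n$ with a smooth probability density supported in $\{\abs{x}\le1/n\}$, we get a $1$-Lipschitz function $g_n\in\Dc(\er^d)$ with $\abs{g_n-f_n}\le1/n$. The functions $v_n=g_n-g_n(0)$ lie in the unit ball of $V$ and converge pointwise to $f$. Hence $m(v_n)\to m(f)$ for every $m\in\F(\er^d)$, and so $\abs{m(f)}\le\norm{Rm}$. Taking the supremum over $f$ gives $\norm{m}\le\norm{Rm}$.
\end{proof}

It follows that $F=R(\F(\er^d))$ is a closed subspace of $V^*$. It is the closed linear span of the evaluations $e_x=R\delta(x)$, $x\in\er^d$.

For a measure $\nu$ define a linear operator $D_\nu:H_\nu\to V^*$ by
$$(D_\nu h)(f)=\int\nabla f\cdot h\di\nu,\qquad h\in H_\nu,\ f\in V.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
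\norm{D_\nu h}\le\nu(\er^d)^{1/2}\norm{h}_\nu.
\end{equation}

\begin{lemma}\label{L:representation}
For every $\varphi\in V^*$ there are a probability measure $\nu$ and $h\in H_\nu$ such that $\varphi=D_\nu h$ and $\norm{h}_\nu=\norm{\varphi}$.
\end{lemma}

\begin{proof}
We may assume that $\norm{\varphi}=1$. The mapping $f\mapsto\nabla f$ embeds $V$ isometrically into $\C_0(\er^d,\er^d)$. By the Hahn--Banach theorem there is a functional $L$ of norm one on the latter space with $L(\nabla f)=\varphi(f)$ for $f\in V$. Now apply the Riesz theorem to $L$.
\end{proof}

\section{Orthogonal complements and a projection onto $F$}\label{s:projection}

Here we show that $F$ is $1$-complemented in $V^*$. For a measure $\nu$ set
$$T_\nu=\{h\in H_\nu\setsep D_\nu h\in F\},\qquad N_\nu=D_\nu(T_\nu^\perp).$$
Since $F$ is closed and $D_\nu$ is bounded, $T_\nu$ is a closed subspace of $H_\nu$. The symbol $T_\nu^\perp$ stands for its orthogonal complement in this Hilbert space.

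\begin{lemma}\label{L:leibniz}
If $h\in T_\nu$ and $g:\er^d\to\er$ is a bounded Borel function, then $gh\in T_\nu$.
\end{lemma}

\begin{proof}
Suppose first that $g\in\Dc(\er^d)$. Then $Wf=gf$ defines a bounded operator on $V$, because
$$\abs{\nabla(gf)(x)}\le\bigl(\abs{g(x)}+\abs{x}\abs{\nabla g(x)}\bigr)\norm{f}_{lip}.$$
As $W^*e_x=g(x)e_x$, we have $W^*(F)\subset F$. The Leibniz rule $g\nabla f=\nabla(gf)-f\nabla g$ gives
$$D_\nu(gh)=W^*D_\nu h-\int\bigl(\nabla g(x)\cdot h(x)\bigr)\,e_x\di\nu(x).$$
The last term is a Bochner integral in $F$, since $x\mapsto e_x$ is continuous and $\nabla g\cdot h$ is a $\nu$-integrable function with compact support. Hence $D_\nu(gh)\in F$.

For a general $g$, choose $g_n\in\Dc(\er^d)$ converging to $g$ in $L^2(\abs{h}^2\nu)$. Then $g_nh\to gh$ in $H_\nu$, so $gh\in T_\nu$.
\end{proof}

The next lemma is the key observation.

\begin{lemma}\label{L:monotone}
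If $\mu$ and $\nu$ are measures with $\mu\le\nu$, then $N_\mu\subset N_\nu$.
\end{lemma}

\begin{proof}
By the Radon--Nikod\'ym theorem, $\mu=g\nu$ for a Borel function $g$ with $0\le g\le1$. For every $h\in H_\mu$ we have $gh\in H_\nu$ (as $g^2\le g$) and $D_\mu h=D_\nu(gh)$.

Let $b\in T_\mu^\perp$. Any $a\in T_\nu$ is square integrable with respect to $\mu$, and $D_\mu a=D_\nu(ga)\in F$ by Lemma~\ref{L:leibniz}. Thus $a\in T_\mu$, and therefore
$$\int a\cdot gb\di\nu=\int a\cdot b\di\mu=0.$$
This shows that $gb\in T_\nu^\perp$, so $D_\mu b=D_\nu(gb)\in N_\nu$.
\end{proof}

\begin{prop}\label{P:projection}
Let $N$ be the union of the spaces $N_\nu$ over all measures $\nu$. Then $N$ is a linear subspace, $V^*=F\oplus N$, and the projection $P$ of $V^*$ onto $F$ along $N$ satisfies $\norm{P}\le1$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:monotone} we have $N_\mu+N_\nu\subset N_{\mu+\nu}$, so $N$ is a linear subspace. If $b\in T_\nu^\perp$ and $D_\nu b\in F$, then $b\in T_\nu$ and hence $b=0$. Thus $F\cap N=\{0\}$.

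Given $\varphi\in V^*$, take $\nu$ and $h$ from Lemma~\ref{L:representation} and write $h=a+b$ with $a\in T_\nu$ and $b\in T_\nu^\perp$. Then $\varphi=D_\nu a+D_\nu b\in F+N$. So $V^*=F\oplus N$ and $P\varphi=D_\nu a$. Since $\nu$ is a probability, \eqref{eq:CS} yields
\[\norm{P\varphi}\le\norm{a}_\nu\le\norm{h}_\nu=\norm{\varphi}.\qedhere\]
\end{proof}

\section{Proof of the theorem and concluding remarks}\label{s:final}

It remains to compose the operators constructed above.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $J:F\to\F(\er^d)$ be the inverse of the isometry from Lemma~\ref{L:norming}. By Proposition~\ref{P:projection}, the operator
$$Q_0=JPR:\F(\er^d)^{**}\to\F(\er^d)$$
has norm at most one and is the identity on $\F(\er^d)$. This settles the Euclidean case.

For a general $E$ there is, by compactness, a linear isomorphism $A:E\to\er^d$ with $\norm{A}\norm{A^{-1}}=d_{BM}(E,\ell^2_d)$. The operator $\widehat A:\F(E)\to\F(\er^d)$ has norm $\norm{A}$, and its inverse, induced by $A^{-1}$, has norm $\norm{A^{-1}}$. Set
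$$Q=(\widehat A)^{-1}\,Q_0\,(\widehat A)^{**}:\F(E)^{**}\to\F(E).$$
Since $(\widehat A)^{**}$ extends $\widehat A$, the operator $Q$ is the identity on $\F(E)$. Hence it is a projection onto $\F(E)$, and $\norm{Q}\le\norm{A^{-1}}\norm{A}=d_{BM}(E,\ell^2_d)$.
\end{proof}

\begin{remark}
The same proof gives the same estimate for $\F(\Omega)$, where $\Omega\subset E$ is a nonempty open convex set. This was asked in \cite[Question 1.5]{CKK19} and is known from \cite{CK}. As above, we may assume that $E=\er^d$ and $0\in\Omega$. Let $K=\overline\Omega$, so that $\F(\Omega)=\F(K)$. Replace the functions in $V$ by their restrictions to $K$, and use only points of $K$ and measures on $K$. Since $K$ is convex and has dense interior, $f|_K$ determines $\nabla f|_K$ and $\norm{f|_K}_{lip}=\sup_K\abs{\nabla f}$. In Lemma~\ref{L:norming} one first extends $f$ to a $1$-Lipschitz function on $\er^d$, and in Lemma~\ref{L:representation} one uses $\C_0(K,\er^d)$. Section~\ref{s:projection} is unchanged.
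\end{remark}

\begin{remark}
The proof also works for $d=1$, where the objects are familiar. Differentiation identifies $V$ with $\Dc(\er)$, so $V^*$ is the space of finite signed measures on $\er$. Then $F$ consists of the absolutely continuous measures, $N$ consists of the singular ones, and Proposition~\ref{P:projection} is the Lebesgue decomposition. Obtaining decompositions of this kind by Hilbert space methods is an old idea, familiar from von Neumann's proof of the Lebesgue--Radon--Nikod\'ym theorem and from Simon's decomposition of quadratic forms \cite{Si}.
\end{remark}

\end{document}
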